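\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}

\newtheorem{thm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lem}{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title{Integrable kernels and the Heun equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The analytic kernels $\sum f_i(x)g_i(y)/(x-y)$ whose truncations at a variable point commute with differential operators of arbitrary order are classified, up to gauge, change of variable and finite rank. No bispectrality is assumed. Apart from one explicit elementary family, the normal forms commute with a hypergeometric operator $L$ and with the Heun operators obtained from $L$ by tridiagonalization. For kernels of Tracy--Widom form no truncation is needed: commutation with any nonscalar differential operator implies, up to finite rank, commutation with a Heun operator. Both results come from an inequality which allows the kernel at most four singular points.
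\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to explain why the commuting operators of time and band limiting are Heun operators, and why they arise by tridiagonalization. We shall prove that for integrable kernels nothing else can happen, up to perturbations of finite rank and one elementary family of exceptions.

Slepian and Pollak \cite{SP} found that the sine kernel on an interval commutes with a second-order differential operator. The same phenomenon for the Airy and Bessel kernels was exploited by Tracy and Widom \cite{TW1}, \cite{TW2}. Each time the operator belongs to the Heun class. Gr\"unbaum, Vinet and Zhedanov \cite{GVZ1} asked what accounts for the existence of these operators and for their type. They showed that the Heun operator is a bilinear combination of the hypergeometric operator $L$ and of the multiplication $X$ by the variable. Extending an idea of Perline \cite{Pe}, they then recovered the classical commuting operators in this way \cite{GVZ2}. Along the bispectral route opened in \cite{DG}, \cite{G}, Casper and Yakimov \cite{CY} obtained large families of kernels with commuting operators of arbitrarily high order; see also \cite{CGYZ}. These constructions give sufficient conditions. The classifications known to us, such as those of Morrison \cite{Mo} and of Grabovsky and Hovsepyan \cite{GH1} for convolution kernels, fix the order of the operator in advance.

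We leave the order free and consider all the kernels
\begin{equation}\label{int}
K(x,y)=\frac{\sum_{i=1}^n f_i(x)g_i(y)}{x-y},\qquad \sum_{i=1}^n f_i(x)g_i(x)=0,
\end{equation}
with arbitrary $n$ and arbitrary analytic functions $f_i,g_i$. These are the integrable kernels of \cite{IIKS}. They include the usual kernels of unitary random matrix ensembles. They also include, in the spectral variable, the limiting kernels of all ordinary differential operators. It will be seen that a commuting operator forces the $f_i$ to solve a differential system on an algebraic curve. The leading coefficient of an operator of order $r$ has at most $2r$ zeros on that curve, while each singular point of the system and each truncation point uses at least $r/2$ of them. This is the origin of the four singular points of the Heun equation.

The paper is arranged as follows. In Section 2 the commuting operators are constructed and the two converse theorems are stated. The differential system is obtained in Section 3 and its singular points are counted in Section 4. The case $n=2$ is settled in Section 5 and the classification for all $n$ is carried out in Section 6. Consequences for band limiting and random matrices are drawn in Section 7. A brief conclusion indicates what remains open.

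\section{Commuting operators and tridiagonalization}

A kernel will be a holomorphic function on $U\times U$, where $U\subset\C$ is open and connected. It has finite rank if it is a finite sum of products $u(x)v(y)$. Let $D=\sum_{j=0}^r a_j\partial^j$ have meromorphic coefficients. Its transpose $D^*$ and its boundary form $B$ are given by
\[
D^*=\sum_j(-\partial)^ja_j,\qquad \psi\, D\varphi-\varphi\, D^*\psi=B(\varphi,\psi)'.
\]
We say that $D$ \emph{commutes} with $K$ if
\begin{equation}\label{comm}
D_xK(x,y)=D^*_yK(x,y).
\end{equation}
We call $T$ a \emph{cutoff} of $D$ if the $a_j$ are holomorphic at $T$ and $B(\varphi,\psi)(T)=0$ for all $\varphi,\psi$.

Put $t=x-T$, $\theta=t\partial$, and expand $D=\sum_{j\le r}t^{-j}q_j(\theta)$, where $\deg q_j\le r$. Holomorphy at $T$ means that $q_j$ vanishes at $0,\dots,j-1$. The $j$-th term contributes
\[
\frac{q_j(k)-q_j(j-1-l)}{k+l+1-j}\;t^{k+l+1-j}
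\]
to $B(t^k,t^l)$, so that $B(t^k,t^l)(T)=q'_{k+l+1}(k)$. Hence $T$ is a cutoff if and only if
\begin{equation}\label{cut}
\theta^2(\theta-1)^2\cdots(\theta-j+1)^2\ \text{ divides }\ q_j(\theta)\quad\text{for all } j\ge1.
\end{equation}

Suppose that $U$ contains an open real interval $I$, and let $K_T\varphi(x)=\int_{y>T} K(x,y)\varphi(y)\,dy$. We call $K$ \emph{prolate} if for each $T\in I$ there is an operator $D$ of positive order, with $C^\infty$ coefficients on some interval $[T,T+\epsilon)$, such that on this interval
\begin{equation}\label{prol}
DK_T\varphi=K_TD\varphi,\qquad \varphi\in C_c^\infty[T,T+\epsilon).
\end{equation}
The order may depend on $T$. No symmetry is required, and no condition is imposed at a second endpoint.

\begin{lem}\label{L1}
If $D$ commutes with $K$ and has the cutoff $T\in I$, then \eqref{prol} holds. Conversely, let $K$ have infinite rank. There is a countable set $\Sigma$ such that, for $T\notin\Sigma$, any $D$ satisfying \eqref{prol} extends meromorphically to $U$, commutes with $K$ and has the cutoff $T$.
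\end{lem}

\begin{proof}
By integration by parts, \eqref{prol} is equivalent to \eqref{comm} on $[T,T+\epsilon)^2$ together with $B(\varphi,K(x,\cdot))(T)=0$ for all $\varphi$ and $x$. This gives the first statement.

If $K$ has infinite rank, there are $y_0,\dots,y_r\in(T,T+\epsilon)$ for which the functions $K(\cdot,y_i)$ are independent. Their Wronskian is not identically zero. Setting $y=y_i$ in \eqref{comm} and using Cramer's rule, we extend the $a_j$ meromorphically to $U$. They have no pole at $T$, being bounded to the right of it. Now fix $x_1,x_2,\ldots\in U$ such that the functions $K(x_i,\cdot)$ are independent, and let $\Sigma$ consist of the zeros of their successive Wronskians. For $T\notin\Sigma$ the jets of these functions at $T$ span the jets of any given order, and so $B$ vanishes at $T$.
\end{proof}

We say that $K$ is \emph{equivalent} to $K_0$ if, for $x,y$ in some disc,
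\begin{equation}\label{equiv}
K(x,y)=\frac{h(x)}{h(y)}\,K_0\big(z(x),z(y)\big)\,z'(y)+F(x,y),
\end{equation}
where $z$ is a holomorphic coordinate, the gauge $h$ is holomorphic without zeros, and $F$ has finite rank. Gauges and changes of variable preserve commutation and cutoffs.

Let us now construct examples. By a \emph{Heun operator} we mean
\begin{equation}\label{heun}
H=\partial\, a(x)\,\partial-\frac{\omega(x)}{a(x)}+a_3x,\qquad \deg a\le3,\quad \deg\omega\le4,
\end{equation}
where $a\ne0$ and $\omega$ are polynomials, and $a_3$ here denotes the coefficient of $x^3$ in $a$. This is the symmetric form of the Heun operator, with its confluent and degenerate cases included.

\begin{pr}\label{P1}
Let $P(x)$ be a matrix polynomial of degree at most $2$ whose square is the scalar $\omega(x)$. Let the columns $f,g$ satisfy $af'=Pf$ and $ag'=-P^{\top}g$. Then $G=g(y)^{\top}f(x)/(x-y)$ commutes with the operator \eqref{heun}.
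\end{pr}

\begin{proof}
Put $s=x-y$ and $H^0=\partial a\partial-\omega/a$. For $P$ of any degree, differentiation gives
\begin{align*}
H^0_xG&=g(y)^{\top}\Big(\frac{P'(x)}{s}-\frac{2P(x)+a'(x)}{s^2}+\frac{2a(x)}{s^3}\Big)f(x),\\
H^0_yG&=g(y)^{\top}\Big(-\frac{P'(y)}{s}-\frac{2P(y)-a'(y)}{s^2}+\frac{2a(y)}{s^3}\Big)f(x).
\end{align*}
A polynomial $c=\sum_{k\le4}c_kx^k$ satisfies
\[
c'(x)+c'(y)-2\,\frac{c(x)-c(y)}{s}=s^2\big(c_3+2c_4(x+y)\big).
\]
Therefore, as long as $P=\sum_{k\le4}P_kx^k$,
\begin{equation}\label{rem}
(H_x-H_y)G=g(y)^{\top}\big((x-y)P_3+2(x^2-y^2)P_4\big)f(x).
\end{equation}
This vanishes when $\deg P\le2$.
\end{proof}

For $2\times2$ Fuchsian systems this is essentially an observation of Novikov \cite{No}.

We call $G$ a \emph{hypergeometric kernel} if $g^{\top}f=0$ and
\begin{equation}\label{hyp}
\sigma f'=Af,\qquad \sigma g'=-A^{\top}g,\qquad A=A_0+xA_1,\qquad A^2=\rho(x)\cdot1,
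\end{equation}
where $\sigma\neq0$ and $\rho$ are scalar polynomials of degree at most $2$. For instance, take $A=\left(\begin{smallmatrix}0&1\\ \rho&0\end{smallmatrix}\right)$ and $g=(f_2,-f_1)^\top$. The sine, Airy and Bessel kernels then correspond to $(\sigma,\rho)=(1,-1)$, $(1,x)$ and $(x,(\lambda^2-x)/4)$. Apply Proposition \ref{P1} to $(a,P)=(\sigma,A)$ and to $((x-T)\sigma,(x-T)A)$. It follows that a hypergeometric kernel commutes with
\begin{equation}\label{LM}
L=\partial\sigma\partial-\frac{\rho}{\sigma}\qquad\text{and}\qquad M_T=\tfrac12(XL+LX)-TL,
\end{equation}
since $M_T=\partial(x-T)\sigma\partial-(x-T)\rho/\sigma+\sigma'/2$. Here $L$ is the hypergeometric operator, possibly confluent, in symmetric form. The Heun operator $M_T$ is its tridiagonalization in the sense of \cite{GVZ1}, with $\tau_1=\tau_2=\frac12$, $\tau_3=0$, $\tau_4=-T$. It has the cutoff $T$ whenever $\sigma(T)\neq0$.

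There is a second family. Let $S(x)=x$ or $S(x)=2\sinh(x/2)$, and let $\chi(\partial)=\partial^4+\chi_3\partial^3+\cdots$ have constant coefficients. An \emph{exponential kernel} is one of the form
\begin{equation}\label{exp}
\frac{u(x-y)}{S(x-y)},\qquad \chi(\partial)u=0,\quad u(0)=0.
\end{equation}

\begin{pr}\label{P2}
The kernel \eqref{exp} commutes with the operator
\[
S(x-T)\,\chi(\partial)\,S(x-T)+2\partial^2+\chi_3\partial,
\]
which has the cutoff $T$.
\end{pr}

\begin{proof}
We may take $T=0$. Put $k=u/S$. Operators with constant coefficients commute with $k(x-y)$. The addition formulas
\[
S(x)=S(x-y)S'(y)+S'(x-y)S(y),\qquad S(y)=S(x)S'(x-y)-S'(x)S(x-y)
\]
show that for $D=S\chi(\partial)S$ both sides of \eqref{comm} equal $S(x)S(y)\,[\chi(\partial)(S'k)](x-y)$. Since $S=t+O(t^3)$, the only terms $t^{-j}q_j(\theta)$ of the full operator with $j\ge1$ are
\[
t\partial^4t+2\partial^2=t^{-2}\theta^2(\theta-1)^2,\qquad \chi_3(t\partial^3t+\partial)=\chi_3t^{-1}\theta^3.
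\]
Thus \eqref{cut} holds.
\end{proof}

For $S(x)=x$ this operator is the Fourier transform of a Heun operator, the one used by Katsevich \cite{Ka} for the truncated Hilbert transform. Related fourth-order operators occur in \cite{GH2}.

The two main results are converses of these constructions. The multiplicity of a singular point is defined in Section 4; it disregards apparent and scalar singularities.

\begin{thm}\label{T1}
Let $K$ be a kernel \eqref{int} of infinite rank with $n=2$. The following statements, each understood on some disc in $U$, are equivalent.

{\rm(i)} For some $F$ of finite rank, $K+F$ commutes with a differential operator of positive order.

{\rm(ii)} After a gauge, $f'=\Omega f$ and $g'=-\Omega^{\top}g$, where $\Omega$ is rational and the system has at most four singular points, counted with multiplicity.

{\rm(iii)} $K$ is equivalent, with a M\"obius map $z$, to a kernel that commutes with a Heun operator.
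\end{thm}

\begin{thm}\label{T2}
Every prolate kernel \eqref{int} of infinite rank is equivalent, near a subinterval of $I$, to a hypergeometric kernel or to an exponential kernel. If $n=2$, it is equivalent to a hypergeometric kernel.

Suppose that it is not equivalent to an exponential kernel. Then for all but countably many $T$ in the subinterval, every $D$ satisfying \eqref{prol} has even order $2j$, and in the variable $z$ its leading coefficient is a constant multiple of that of $M_{z(T)}^{\,j}$.
\end{thm}

We have seen that both families are prolate. Theorem \ref{T2} is therefore a complete classification up to equivalence.

\section{The differential system of a kernel}

In this section and the next, $K$ is a kernel \eqref{int} of infinite rank which commutes with an operator $D$ of order $r\ge1$.

Let $\cF$ be the field of meromorphic functions on $U$. We regard the elements of $\cF\otimes_\C\cF$ as functions of $(x,y)$ and write $\equiv$ for equality modulo them. Let $R$ be the class of $(x-y)K$ in
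\[
(\cF\otimes_\C\cF)/(x-y)=\cF\otimes_{\C(x)}\cF .
\]
It is nonzero because $K\not\equiv0$, and it is unchanged when a kernel of finite rank is added to $K$. Lowering $n$ if necessary, we write $R=\sum f_i\otimes g_i$ with each of the families $(f_i)$ and $(g_i)$ independent over $\C(x)$. For any such expression
\begin{equation}\label{red}
K\equiv\frac{\sum f_i(x)g_i(y)}{x-y},\qquad \sum f_ig_i=0.
\end{equation}
Introduce
\[
V=\sum_i\C(x)f_i,\qquad \cK=\{c\in\cF:\ (c(x)-c(y))K\equiv0\}.
\]
The ring $\cK$ contains $\C(x)$. For $c\in\cK$ we have $\sum cf_i\otimes g_i=\sum f_i\otimes cg_i$, whence $cV\subset V$. So $\cK\subset f_1^{-1}V$ is a finite field extension of $\C(x)$, and $V$ is a vector space over it. Neither changes when $U$ is shrunk. We denote by $C$ the compact Riemann surface with function field $\cK$.

\begin{lem}\label{L2}
After a gauge on a smaller disc we have $(\partial_x+\partial_y)K\equiv0$. Whenever this relation holds, $\partial V\subset V$,
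\begin{equation}\label{flat}
\sum f_i'\otimes g_i+\sum f_i\otimes g_i'=0,
\end{equation}
and every operator commuting with $K$ has its coefficients in $\cK$.
\end{lem}

\begin{proof}
The operators $E\in\cF[\partial]$ with $E_xK\equiv E_y^*K$ form an algebra $\cA$. It contains $x$ and $D$, and $\cA\cap\cF=\cK$. As in \cite{DG}, take repeated commutators with $x$. They show that the leading coefficient of any element of $\cA$ lies in $\cK$, and that $ra_r\partial+a_{r-1}\in\cA$. Hence $\partial+a_{r-1}/(ra_r)\in\cA$, and a gauge turns this operator into $\partial$.

Once $\partial\in\cA$, induction on the order gives $\cA=\cK[\partial]$. Moreover, $(\partial_x+\partial_y)K\equiv0$ is the same as \eqref{flat}. Since the $g_i$ are independent, \eqref{flat} implies $f_i'\in V$.
\end{proof}

We assume from now on that this gauge has been made, so that $V$ is a differential module over $\cK$. Let $p\in C$ and let $t\in\cK$ be a local parameter at $p$. Put $V_p=\C((t))\otimes_\cK V$. A \emph{lattice} in $V_p$ is the $\C[[t]]$-span of a basis. So far \eqref{comm} has been used only modulo finite rank. The exact relation enters through the next lemma, which carries it from the disc $U$ to every point of $C$.

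\begin{lem}\label{L3}
For every $p\in C$ there is a $\C$-subspace $W\subset V_p$ which lies between two lattices and satisfies $DW\subset W$.
\end{lem}

\begin{proof}
Choose $y_0\in U$, $y_0\neq x(p)$, at which $t$, the coefficients of $D$ and all the functions of $y$ involved in \eqref{red} are holomorphic. Let $\cH\subset\cF$ be the span of the Taylor coefficients of $K(x,y)$ at $y=y_0$. By \eqref{comm}, $D\cH\subset\cH$. Since $t\in\cK$, the space $\cH$ has finite codimension in $\cH+t\cH$. By \eqref{red},
\[
\cH\subset\sum_i f_i\,\C\big[(x-y_0)^{-1}\big]+Z,\qquad \dim Z<\infty.
\]
Hence $\cH_0=\cH\cap V$ has finite codimension in $\cH$. It lies in a lattice $\Lambda$ of $V_p$, because $(x-y_0)^{-1}$ is regular at $p$. Let $W$ be the $t$-adic closure of $\cH_0$. By continuity, $DW\subset W$ and $W$ has finite codimension in $W+tW$.

The subspace $W'=\{w\in W: tw\in W\}$ is closed and of finite codimension in $W$. The decreasing chain $W'+(W\cap t^k\Lambda)$ therefore stabilizes, and its intersection is $W'$. Thus $W_k=W\cap t^k\Lambda\subset W'$ for some $k$. Then $W_k$ is closed and $tW_k\subset W_k$, so it is a $\C[[t]]$-module. It remains to show that its $\C((t))$-span $N$ is all of $V_p$.

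The space $N\cap V$ contains a subspace of finite codimension of $\cH$. Let $\ell:\cF\to\C(x)$ be any $\C(x)$-linear map vanishing on $N\cap V$. Then $\ell(\cH)$ is finite-dimensional. By \eqref{red}, the Taylor coefficients at $y_0$ of $\sum\ell(f_i)(x)g_i(y)/(x-y)$ span a finite-dimensional space, so this function is $\equiv0$. This means that $\sum\ell(f_i)\otimes g_i=0$, that is, $\ell(f_i)=0$ for all $i$. Hence $N\supset V$.
\end{proof}

\section{The four singular points}

Fix $p\in C$ and put $\theta=t\,d/dt$. We use two facts from the formal theory of differential equations (\cite{Le}, \cite[Ch.~3]{vdPS}). First, $V_p$ is a direct sum of modules
\begin{equation}\label{LT}
\phi\,t^{\alpha}\,\C((t^{1/e}))[\log t]_{<l},\qquad \theta\phi=\xi\phi,\qquad \xi\in t^{-1/e}\C[t^{-1/e}].
\end{equation}
Here $e=e(\xi)$ is minimal and the subscript bounds the degree in $\log t$. The summand determines $\xi$ up to the conjugations of $t^{1/e}$, and $\alpha$ modulo $\frac1e\Z$. Second, $D$ factors as
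\begin{equation}\label{fact}
D=c(t)\,t^{\nu_p-r}(\theta-\eta_1)\cdots(\theta-\eta_r),
\end{equation}
where $c$ is a unit of $\C[[t]]$ and the $\eta_i$ are Puiseux series.

The integer $\nu_p$ is the order at $p$ of the leading coefficient of $D$ in the variable $t$. This coefficient is a rational section of the $r$-th power of the tangent bundle. So, if $\gamma$ is the genus of $C$,
\begin{equation}\label{deg}
\sum_{p\in C}\nu_p=r(2-2\gamma).
\end{equation}

The $\xi$ occurring in \eqref{LT}, with their conjugates, will be called the \emph{polar parts} at $p$. For a given $\xi$, take the largest $l$ occurring with each class $\alpha$, and let $m(\xi)$ be the sum of these numbers. Let $d(\xi,\eta)\geq0$ be the order of the pole of $\xi-\eta$; it satisfies the ultrametric inequality. Let $r(\xi)$ be the number of $i$ with $d(\xi,\eta_i)=0$.

\begin{lem}\label{L4}
Every polar part $\xi$ satisfies
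\begin{equation}\label{star}
\nu_p\ \ge\ r+\sum_{i=1}^r d(\xi,\eta_i)-\frac{r(\xi)}{e(\xi)\,m(\xi)}.
\end{equation}
\end{lem}

\begin{proof}
Let $t^{-j/e}q(\theta)$, $j\in\Z$, be the term of $\phi^{-1}D\phi$ with the lowest power of $t$. It is the product of the lowest terms of the factors of \eqref{fact}, with $\theta$ replaced by $\theta+\xi$. Hence
\[
\deg q=r(\xi),\qquad j/e=r-\nu_p+\sum_i d(\xi,\eta_i).
\]
We must show that $m(\xi)j\le\deg q$, and may suppose that $j>0$.

Project the space $W$ of Lemma \ref{L3} to a summand \eqref{LT}. Let $W^{(k)}$ consist of the $v\in\C[\log t]_{<l}$ such that the projection contains an element $\phi t^\alpha(t^{k/e}v+\text{higher powers})$. Its dimension is $0$ for $k\ll0$ and $l$ for $k\gg0$. Invariance under $D$ gives
\[
q\Big(\alpha+\frac ke+\frac{d}{d\log t}\Big)W^{(k)}\subset W^{(k-j)}.
\]
So $\dim W^{(k)}-\dim W^{(k-j)}$ is at most the multiplicity of $\alpha+k/e$ as a root of $q$. Summing over a residue class of $k$ modulo $j$, we find that
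\begin{equation}\label{roots}
q\ \text{ has at least $l$ roots in each progression }\ \alpha+\tfrac1e(k+j\Z),\quad 0\le k<j.
\end{equation}
Adding over $k$ and over the classes $\alpha$ gives $\deg q\ge m(\xi)j$.
\end{proof}

We define the \emph{multiplicity} $\mu_p$ as follows. If there is a single polar part $\xi$, then $\mu_p=0$ when $m(\xi)=1$ and $\mu_p=1$ otherwise. If there are several, then $\mu_p=1+\lceil\kappa\rceil$, where $\kappa$ is the largest distance $d$ between two of them. This is the usual count under confluence. The point $p$ is \emph{singular} if $\mu_p>0$, and \emph{quadratic} if $\sum_\xi m(\xi)=2$. At all but finitely many points $V_p$ is trivial, that is, it has a basis killed by $\theta$.

Each $T\in U$ defines a valuation of $\cK$ and thus a point of $C$, again written $T$. The function $x-T$ is a local parameter there.

\begin{pr}\label{P3}
At every point $\nu_p\ge\mu_pr/2$. A singular point at which equality holds is quadratic. At a cutoff $\nu_T\ge r/2$. Consequently, if $D$ has $s$ cutoffs at nonsingular points, then
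\begin{equation}\label{four}
s+\sum_{p\in C}\mu_p\ \le\ 4-4\gamma.
\end{equation}
\end{pr}

\begin{proof}
If there is one polar part, then $e=1$ and \eqref{star} gives $\nu_p\ge r(1-1/m)$. The first two statements follow in this case.

Suppose that there are several, and let $b$ be the denominator of $\kappa$. There exist $k=\max(2,b)$ polar parts $\xi_1,\dots,\xi_k$ at mutual distance $\kappa$ with $e(\xi_i)\ge b$. This is clear for $b=1$. For $b\ge2$, take conjugates of a polar part in which $t^{-\kappa}$ occurs. Each $\eta_i$ is at distance less than $\kappa$ from at most one of $\xi_1,\dots,\xi_k$. Adding the $k$ inequalities \eqref{star}, we get
\begin{equation}\label{sum}
k\nu_p\ge kr+(k-1)\kappa r-r/b.
\end{equation}
For $b\le2$ this reads $2\nu_p\ge(2+\kappa-1/b)r=\mu_pr$. For $b\ge3$ we have $\kappa\ge\mu_p-2+1/b$, and so
\[
\frac{\nu_p}{r}\ge1+\Big(1-\frac1b\Big)(\mu_p-2)+\frac{b-2}{b^2}>\frac{\mu_p}{2}.
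\]

Assume now that $\nu_p=\mu_pr/2$. Then $b\le2$ and equality holds at each step leading to \eqref{sum}. In particular $r(\xi_1)+r(\xi_2)=r$. Neither term is zero, for otherwise \eqref{star} would give $\nu_p\ge(1+\kappa)r$. Hence $e(\xi_i)m(\xi_i)=b$, so that $m(\xi_i)=1$. Comparing the two equalities \eqref{star} we obtain $r(\xi_1)=r(\xi_2)=r/2$. A third polar part $\xi$ would have $r(\xi)=0$ and would be at distance $\kappa$ from $\xi_1$ or $\xi_2$. It would give $\nu_p\ge r+\kappa r/2>\mu_pr/2$. Thus $p$ is quadratic.

At a cutoff, the lowest term $t^{-j}q_j(\theta)$ of $D$ has $j\ge r-\nu_T$, while $2j\le r$ by \eqref{cut}. So $\nu_T\ge r/2$. Finally \eqref{four} follows from \eqref{deg}.
\end{proof}

We shall need the explicit form of a quadratic point. Multiply $V_p$ by a scalar exponential so that the polar parts add up to zero. By \eqref{LT}, $V_p$ is then a direct sum of submodules of a module $N_p$ of rank two, which has one of the following bases:
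\begin{equation}\label{models}
\begin{array}{lll}
\text{split:}& \phi t^{\alpha},\ \phi^{-1}t^{\beta},& e(\xi)=1,\ \text{ and } \alpha-\beta\notin\Z \text{ if } \xi=0;\\[2pt]
\text{logarithmic:}& t^{\alpha},\ t^{\beta}\log t,& \beta-\alpha\in\{0,1\};\\[2pt]
\text{ramified:}& \phi t^{\alpha},\ \phi t^{\beta},& \xi \text{ odd in } t^{1/2},\ \ \beta-\alpha=\frac12.
\end{array}
\end{equation}
In the split case both summands of $N_p$ occur in $V_p$. In each of these bases the matrix of $t^{\mu_p}d/dt$ has no pole, and its trace is $(\alpha+\beta)t^{\mu_p-1}$.

\section{Tracy--Widom kernels and the Heun operator}

We now prove Theorem \ref{T1}. Recall that a choice of lattices at all points of $\mathbb P^1$, almost all spanned by one fixed basis of $V$, defines a vector bundle. We also use that a rational change of basis $f\mapsto Gf$, $g\mapsto (G^{\top})^{-1}g$ preserves $R$, and so changes the kernel by finite rank.

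Clearly (iii) implies (i). Note that $\dim_{\C(x)} V=2$, because \eqref{red} cannot hold with a single nonzero term.

Assume (i), and apply Sections 3 and 4 to $K+F$. If $\cK\ne\C(x)$, then $\cK=\C(x,w)$ with $w^2\in\C(x)$, and we may take $f_2=wf_1$. The relation $\sum wf_i\otimes g_i=\sum f_i\otimes wg_i$ gives $g_1=wg_2$. Then $\sum f_ig_i=2wf_1g_2\ne0$, contrary to \eqref{red}. So $\cK=\C(x)$, and (ii) follows from Lemma \ref{L2} and \eqref{four}.

Assume (ii). Since $V$ has rank two, all its singular points are quadratic. Move one of them, if there is any, to infinity. Choose the lattices spanned by the bases \eqref{models} at the singular points. Elsewhere choose lattices with a basis in which the matrix of $d/dt$ is scalar. This gives a bundle $\cO(d)\oplus\cO(d-k)$ with $k\ge0$. Thus there is a basis $f_1,f_2$ spanning the lattices at all finite points, such that $x^df_1,x^{d-k}f_2$ span the lattice at infinity. After a gauge removing the trace,
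\[
af'=Pf,\qquad P=\begin{pmatrix}v&b\\ c&-v\end{pmatrix},\qquad a=\prod_{p\ne\infty}(x-p)^{\mu_p},
\]
with polynomials $v,b,c$ and $\deg a\le3$. The order of the pole at infinity gives
\[
\deg v\le2,\qquad \deg b\le2-k,\qquad \deg c\le2+k.
\]
If $k=0$, Proposition \ref{P1} applies and (iii) holds.

Suppose that $V$ has a submodule of rank one. We can then arrange that it has the same degree as the quotient, which makes $k=0$. Indeed, if there is a split point, shifting $\alpha$ there by an integer changes the difference of the degrees at will. If there is none, all singular points are logarithmic and we take $\alpha=\beta$ at each. The two line bundles then have connections with the same residues, and hence the same degree.

Suppose that $V$ is irreducible and $k\ge1$. Then $b\neq0$, so $k\le2$ and $\deg b\le1$. The substitution $f_2\mapsto f_2+qf_1$ acts by
\[
v\mapsto v-bq,\qquad c\mapsto c+2vq-bq^2+aq'.
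\]
If $\deg b=1$, then $k=1$. A suitable $q=q_1x$ removes the cubic term of $c$, and Proposition \ref{P1} applies.

Otherwise we may take $b=1$, and then $v=0$, $\deg c\le4$. With $q=q_2x^2+q_1x$ the two top coefficients of $c$ become
\[
c_4-q_2^2+2a_3q_2\qquad\text{and}\qquad c_3+2a_2q_2+(a_3-2q_2)q_1,
\]
where subscripts denote coefficients. If $a_3\ne0$, the first has a root with $2q_2\neq a_3$, since its roots add up to $2a_3$. Both coefficients can then be removed, and Proposition \ref{P1} applies again.

If $a_3=0$, we keep $v=0$ and take $H=\partial a\partial-c/a$. Then $Hf_1=Hg_2=0$, and \eqref{rem} reads
\[
(H_x-H_y)G=\big(w(x)-w(y)\big)f_1(x)g_2(y),\qquad w=2c_4x^2+c_3x.
\]
Solve $H\tilde f=wf_1$ and $H\tilde g=wg_2$ on a small disc. The kernel $G-\tilde f(x)g_2(y)-f_1(x)\tilde g(y)$ commutes with $H$. This completes the proof of Theorem \ref{T1}.

\section{Classification of prolate kernels}

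We turn to Theorem \ref{T2}. By Lemma \ref{L1}, every $T\in I\setminus\Sigma$ is a cutoff of an operator of positive order commuting with $K$. Whenever $U$ is shrunk we keep a piece of $I$, so that uncountably many such $T$ remain. In particular $T$ can always be taken outside any given finite set.

Taking $T$ nonsingular in \eqref{four}, we get $\gamma=0$, so $\cK=\C(z)$. By the definition of $\cK$, the kernel is again integrable in the variable $z$. It has the same field $\cK$ and the same algebra $\cA=\cK[\partial]$. We rename $z$ as $x$ and apply Sections 3 and 4 afresh. Now $C=\mathbb P^1$ and
\begin{equation}\label{three}
\sum_{p\ne T}\nu_p\le\frac{3r}{2},\qquad \sum_p\mu_p\le3.
\end{equation}

Put a singular point of largest multiplicity, if there is any, at infinity. A gauge with $h'/h\in\C(x)$ replaces $V$ by $hV$ and preserves $\cA$, $\mu_p$ and $\nu_p$. The principal parts of $dh/h$ may be prescribed freely, apart from the residue at infinity. We can therefore assume that $V$ is trivial at all finite nonsingular points, and that the polar parts add up to zero at every point.

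\begin{pr}\label{P4}
If $\sum\mu_p\le2$, then $K$ is equivalent to an exponential kernel.
\end{pr}

\begin{proof}
If $\mu_\infty=2$, put $\zeta=x$. Otherwise we may suppose that the singular points lie in $\{0,\infty\}$, and we put $\zeta=\log x$. Let $\delta=d/d\zeta$. In the first case the polar parts at infinity have poles of order at most one. In the second case all polar parts vanish. So by \eqref{LT} there is a $\delta$-stable lattice at every point. These lattices define a bundle $E$, and $\delta$ acts on the finite-dimensional space $H^0(E(k\infty))$, which spans $V$ for large $k$.

It follows that $V$ is spanned by the kernel of a polynomial in $\delta$. Discarding the functions that are redundant over $\C(x)$, we obtain a basis $f_1,\dots,f_n$ of $V$. In the first case it consists of distinct exponentials $e^{\lambda x}$. In the second it consists of functions $x^\lambda\log^kx$, $0\le k<l_\lambda$, with the $\lambda$ distinct modulo $\Z$.

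In the first case there are $n$ polar parts at infinity, at mutual distance one. Adding the inequalities \eqref{star} gives $\nu_\infty\ge2r(1-1/n)$. In the second case $m=n$ at both $0$ and $\infty$, so $\nu_0+\nu_\infty\ge2r(1-1/n)$. By \eqref{three}, $n\le4$ in both cases.

We have $\delta f=Jf$ with a constant matrix $J$, and \eqref{flat} gives $\delta g=-J^{\top}g$. Hence $g(y)^{\top}f(x)=u(\zeta(x)-\zeta(y))$, where $u(0)=0$ and $u$ is annihilated by the characteristic polynomial of $J$. This is \eqref{exp} when $\zeta=x$. When $\zeta=\log x$, use in addition
\[
\frac{1}{x-y}=\frac{\sqrt y}{\sqrt x}\;\frac{\zeta'(y)}{2\sinh\frac12(\zeta(x)-\zeta(y))}.\qedhere
\]
\end{proof}

If the original kernel has $n=2$, then $\cK=\C(x)$ from the start, by Section 5, and $J$ is a $2\times2$ matrix. A gauge makes it traceless, and we obtain \eqref{hyp} with $A=J$ and $\sigma=1$ or $\sigma=x$.

\begin{pr}\label{P5}
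If $\sum\mu_p=3$, then $K$ is equivalent to a hypergeometric kernel with $\sigma=\prod_{p\ne\infty}(x-p)^{\mu_p}$. A commuting operator with a nonsingular cutoff $T$ has even order $r$ and leading coefficient $\mathrm{const}\cdot((x-T)\sigma)^{r/2}$.
\end{pr}

\begin{proof}
Equality holds in \eqref{four}. Hence $\nu_T=r/2$, and $\nu_p=\mu_pr/2$ for all $p\ne T$. This proves the second statement, and shows that all singular points are quadratic. Let $\alpha_p,\beta_p$ be as in \eqref{models}. We must find a basis of $V$ satisfying \eqref{hyp}. This is done in four steps.

\smallskip
\emph{Step 1. Every composition factor $V'$ of $V$ has rank $k\le2$. If $k=2$, then $V'_p\simeq N_p$ at each singular point.}

We use the bound on Katz's index of rigidity \cite{Kz}, in the form given in \cite[\S\S3.1--3.2]{Ar}. It states that an irreducible differential module of rank $k$ over $\C(x)$ satisfies
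\[
2k^2-\sum_p\delta_p\le2,\qquad \delta_p=k^2+\operatorname{irr}(\operatorname{End}V'_p)-\dim(\operatorname{End}V'_p)^{\rm hor}.
\]
Here irr is the sum of the slopes and hor denotes the horizontal elements. Only singular points contribute.

At a split point, let $k_1,k_2$ be the multiplicities in $V'_p$ of the two summands of $N_p$. At a logarithmic point, let $k_1$ be the number of Jordan blocks of size two and $k_2=k-k_1$. In both cases the horizontal endomorphisms have dimension $k_1^2+k_2^2$ and the irregularity is $2k_1k_2(\mu_p-1)$. At a ramified point $V'_p\simeq N_p^{k_1}$, and we put $k_2=k_1$. The two numbers are then $k_1^2$ and $2\kappa k_1^2$, with $\kappa=\mu_p-\frac32$. In every case
\[
\delta_p=2\mu_pk_1k_2\le\mu_pk^2/2 .
\]
Thus $k^2/2\le2$. If $k=2$, then $k_1=k_2=1$ at every singular point.

\smallskip
\emph{Step 2. The sum $\sum(\alpha_p+\beta_p)$ over the singular points is an integer.}

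The exponents of a module of rank one over $\C(x)$ add up to an integer. If $V$ has a factor of rank two, we apply this to its determinant. Suppose then that all factors have rank one, so that no point is ramified. At a split point each factor selects one summand of $N_p$, and each summand is selected by some factor. If there are at most two split points, some two factors, not necessarily distinct, make opposite selections at all of them. We then use their tensor product.

There remains the case of three split points, each with $\mu_p=1$. Here we use the operator $D$ itself. Write $r=2j$. At every $p\ne T$ we have $\xi=0$ and $\nu_p=r(1-1/m)$, so \eqref{star} forces $r(\xi)=r$. Thus $D$ is Fuchsian at $p$, and \eqref{roots} accounts for all its exponents. Let $s_p$ be their sum.

At a singular point there is one exponent in each of the progressions $\alpha_p+k+j\Z$ and $\beta_p+k+j\Z$, $0\le k<j$. So $s_p\in j(\alpha_p+\beta_p)+j\Z$. At a nonsingular point $p\ne T$ the exponents are integers, one in each class modulo $r$, and so $s_p\in j\Z$. At $T$, \eqref{cut} and $\nu_T=j$ show that $D$ is Fuchsian with exponents $0,0,\dots,j-1,j-1$, so $s_T\in j\Z$ as well. The Fuchs relation
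\[
\sum_p\big(s_p-j(r-1)\big)=-r(r-1)
\]
now gives $j\sum(\alpha_p+\beta_p)\in j\Z$.

\smallskip
\emph{Step 3. After a gauge we can choose $\beta_p=-\alpha_p$ with $\sum|\operatorname{Re}\alpha_p|\le\frac34$.}

First choose the bases \eqref{models} so that $\epsilon_p=|\operatorname{Re}(\alpha_p-\beta_p)|\le\frac12$. At any point one can change $\alpha_p+\beta_p$ by $\pm1$ in such a way that $\epsilon_p$ becomes $1-\epsilon_p$. In the split case shift $\alpha$, in the logarithmic case raise $\beta$, and in the ramified case pass to $(\beta,\alpha+1)$. If the integer of Step 2 is odd, do this at a point where $\epsilon_p$ is largest. As there are at most three singular points, we have $\sum\epsilon_p\le\frac32$ in either event.

The sum $\sum(\alpha_p+\beta_p)$ is now even. Adding one integer to both exponents at one point, we make it zero. The gauge $\prod_{p\ne\infty}(x-p)^{-(\alpha_p+\beta_p)/2}$ then gives the claim.

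\smallskip
\emph{Step 4. Construction of the basis.}

The matrix of $t^{\mu_p}d/dt$ in the basis \eqref{models} is now traceless, so its square is a scalar $\rho_p$. Call a lattice at a singular point \emph{admissible} if the matrix $Q$ of $t^{\mu_p}d/dt$ in one of its bases has no pole and
\begin{equation}\label{adm}
Q^2=\rho_p\cdot1\mod t^{\mu_p}.
\end{equation}
This does not depend on the basis, since a change of basis conjugates $Q$ modulo $t^{\mu_p}$. It passes to the lattices induced on submodules and quotients, for which $Q$ is block triangular. Since $V_p$ embeds in a power of $N_p$, it has an admissible lattice. At the nonsingular points we take the lattice spanned by the horizontal vectors. This defines a bundle $E$ with a connection whose poles are bounded by the divisor $\Delta=\sum\mu_pp$ of degree three.

We claim that the bundle $E'$ induced on each composition factor is trivial. In rank one, \eqref{adm} shows that the residue at $p$ is $\pm\alpha_p$. For $\mu_p=1$ this is immediate. For $\mu_p\ge2$ it holds because $\rho_p$ is the square of the unit $t^{\mu_p-1}(\xi+\alpha_p)$. So $\deg E'=\sum\pm\alpha_p$, and this integer is zero by Step 3.

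In rank two $Q(0)$ is not scalar, for otherwise $V'_p\simeq N_p$ would have multiplicity less than $\mu_p$. The Cayley--Hamilton identity and \eqref{adm} then give $\operatorname{tr}Q=0$ modulo $t^{\mu_p}$. Hence $\deg E'=0$, and $E'=\cO(d)\oplus\cO(-d)$ with $d\ge0$. The connection induces an $\cO$-linear map
\[
\cO(d)\to\cO(-d)\otimes\Omega^1(\Delta)=\cO(1-d),
\]
which is nonzero by irreducibility. So $d=0$, and the claim is proved.

As $H^1(\mathbb P^1,\cO)=0$, the bundle $E$ itself is trivial. Let $f$ be a basis of its global sections. Then $\sigma f'=Af$ with a polynomial matrix $A$. At infinity, with $t=1/x$, the matrix $Q$ is a scalar unit times $tA$, so $\deg A\le1$. By \eqref{adm} at the finite points, the traceless part of $A^2$ is divisible by $\sigma$. By \eqref{adm} at infinity, its degree is at most $2-\mu_\infty<\deg\sigma$. It therefore vanishes. Finally, write $R=\sum f_i\otimes g_i$ in this basis. Then \eqref{flat} gives $\sigma g'=-A^{\top}g$, and \eqref{red} shows that $K$ differs from a hypergeometric kernel by finite rank.
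\end{proof}

In view of \eqref{three}, Propositions \ref{P4} and \ref{P5} prove Theorem \ref{T2}.

\section{Band limiting and random matrix kernels}

Let $Z$ be any ordinary differential operator in a variable $s$. Let $Z\psi=x\psi$ and $Z^*\psi^*=x\psi^*$, with $\psi,\psi^*$ holomorphic in $x$. By the Lagrange identity, the limiting kernel
\begin{equation}\label{lim}
K(x,y)=\int_{s_1}^{s_2}\psi(s,x)\,\psi^*(s,y)\,ds
\end{equation}
has the form \eqref{int}. If it has infinite rank, Theorem \ref{T2} applies to it for one fixed window $[s_1,s_2]$, whatever the order and the coefficients of $Z$. An eigenvalue $\Theta(x)$ in place of $x$ makes no difference, since $\Theta$ can be taken as the variable once Lemma \ref{L1} has been used. In particular, no bispectral construction of the type \eqref{lim} can lead to a prolate kernel outside our two families, up to equivalence, however high the order of its commuting operators.

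The exponential family cannot be left out of the classification. Take $S(x)=x$ in \eqref{exp} and let $u$ involve three or four distinct exponentials. Four occur, for example, when the band is a union of two intervals. The elements of $\cK$ are algebraic and meromorphic in the plane, so $\cK=\C(x)$. Suppose that $K+F$ commutes with an operator of order two. One of the polar parts at infinity is at distance at least one from both $\eta_1$ and $\eta_2$. Then \eqref{star} gives $\nu_\infty\ge4$, which leaves no room for a cutoff. Such a kernel is thus not equivalent to a hypergeometric one.

Consider next the kernels of infinite rank studied in \cite{TW3}, for which $n=2$, $g=(f_2,-f_1)^\top$ and $f$ solves a traceless rational system. That system is a hypothesis in \cite{TW3}. Theorem \ref{T1} shows that a rational system is forced, up to gauge, by any commuting operator of positive order. The number $\mu=\sum\mu_p$ then governs what can happen.

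(i) If $\mu\le3$, as for the sine, Bessel and Airy kernels, \eqref{four} leaves room for a variable cutoff.

(ii) If $\mu=4$, as for the linear systems attached to the Painlev\'e equations, the kernel commutes with a Heun operator up to equivalence. A commuting operator of any positive order can have cutoffs only at the singular points.

(iii) If $\mu\ge5$, no perturbation of finite rank commutes with a differential operator of positive order. An example is the singular edge kernel of \cite{CV}, for which $\kappa=7/2$ at infinity.

Cutoffs do occur in case (ii). In Proposition \ref{P1}, let $P$ be a traceless $2\times2$ matrix and let $T$ be a simple zero of $a$ with $P(T)$ nilpotent. The system has a solution holomorphic at $T$, and $T$ is a cutoff of $H$. This is why the truncation point must be allowed to vary in Theorem \ref{T2}.

\section{Conclusion}

For integrable kernels, the two questions raised in \cite{GVZ1} are answered by the inequality \eqref{four}. A commuting operator of any order allows at most four singular points. For kernels of Tracy--Widom form this always leads to a Heun operator. A variable truncation takes up one of the four points. The three that remain make the kernel hypergeometric, with the Heun operator given by the tridiagonalization \eqref{LM}. The only exceptions are the elementary kernels \eqref{exp}.

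Two problems have not been solved here. We have not determined which terms $F$ in \eqref{equiv} preserve the prolate property, and our results say nothing about kernels of finite rank. Nor have we treated kernels that are not integrable. That class contains prolate examples, such as $\mathrm{Ai}(x+y)$, which commutes with $\partial(x-T)\partial-x^2$.

\end{document}
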